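\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{eg}[theorem]{Example}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kp}{K_4^{\mathrm{p}}}
\newcommand{\Ks}{K_4^{\mathrm{s}}}

\title{Three-Dimensional Realizability of Periodic Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Z$-symmetric graph is $d$-realizable if each of its periodic frameworks can be replaced by one in $\R^d$ with the same edge lengths and the same period length. Oba and Tanigawa found the forbidden minors for $d=1,2$ and left the case $d=3$ open. We settle this case. The forbidden minors are six multigraphs with arbitrary labels, together with the labelled cubes in which four faces forming a belt have gains with negative product. Thus, unlike in lower dimensions, the answer is not determined by which cycles are balanced. The characterization can be checked in polynomial time.
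\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ consists of a graph $G$ and a placement $p$ of its vertices in a Euclidean space. Two frameworks of $G$ are \emph{equivalent} when each edge has the same length in both. Following Belk and Connelly~\cite{BC}, a finite graph is \emph{$d$-realizable} when each of its frameworks is equivalent to one in $\R^d$. This property is closed under minors. For $d=1,2$ the only forbidden minor is $K_{d+2}$, and for $d=3$ the forbidden minors are $K_5$ and $K_{2,2,2}$~\cite{Belk,BC}. The difficult step for $d=3$ is to show that the Wagner graph $V_8$ and the pentagonal prism $C_5\times C_2$ are $3$-realizable. No list is known for $d\ge4$.

Oba and Tanigawa~\cite{OT} carried this notion over to \emph{$\Z$-symmetric graphs}, on which $\Z$ acts freely with finitely many vertex and edge orbits. A framework of such a graph is \emph{periodic} if the generator of $\Z$ acts as the translation by a nonzero vector $\ell$, and equivalent periodic frameworks must also agree in $\|\ell\|$. The \emph{realizable dimension} $\rd(G)$ is the least $d$ such that each periodic framework of $G$ is equivalent to a periodic framework in $\R^d$. In terms of quotient graphs with integer labels, they proved the following. For $\rd\le1$ the forbidden minors are the balanced $K_3$ and a pair of parallel edges. For $\rd\le2$ they are the balanced $K_4$ and a triangle with two doubled edges. They posed the case $\rd\le3$ as an open problem.

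We solve this problem in Theorem~\ref{thm:main}. Besides $K_5$ and $K_{2,2,2}$, the list contains two multigraphs on four vertices and two on five, all with arbitrary labels. Its last member is of a new kind: a labelled cube is forbidden or not according to the signs of the gains of its faces. The proof also gives a polynomial time recognition algorithm.

The proof has a geometric half and a combinatorial half. In the geometric half we obtain a positive semidefinite stress by optimizing over all equivalent frameworks. This idea is due to Belk~\cite{Belk} and was developed in~\cite{SY,LV}. We choose an objective that couples the period to every vertex, which forces the stress to have connected spanning support. For a family of planar graphs we combine stresses with the connectedness of a space of spherical pentagons; such spaces were studied in~\cite{KM}. The lower bound for cubes is a super stability argument (see~\cite{DSTT,OT} for the periodic theory), and it adapts the use of $Y\Delta$ transformations on stresses in~\cite{vdH,OT2}. The combinatorial half reduces every graph without a forbidden minor to the families treated geometrically.

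Sections~\ref{sec:graphs} and~\ref{sec:frameworks} set up labelled graphs and their frameworks and state the main theorem. Section~\ref{sec:obstacles} shows that the listed graphs are obstacles. Section~\ref{sec:families} gives reductions and the basic $3$-realizable families, and Section~\ref{sec:structure} describes the graphs that admit no reduction. Section~\ref{sec:char} completes the proof and gives the algorithm.

\section{$\Z$-labelled Graphs}\label{sec:graphs}

\subsection{Labelled graphs and minors}
A \emph{$\Z$-labelled graph} is a finite directed multigraph with an integer $z(e)$ on each edge. We identify labellings that differ by reversing an edge and negating its label. We also identify those that differ by \emph{switching}, which adds a constant to the edges leaving a vertex and subtracts it from those entering. Loops have nonzero labels, and parallel edges directed alike have distinct labels. In the \emph{lift}, an edge $e$ from $i$ to $j$ joins $(i,\gamma)$ to $(j,\gamma+z(e))$ for all $\gamma\in\Z$. Minors are formed by deletions and by contracting non-loop edges after switching their labels to $0$. They correspond to the minors of the lift~\cite[Section~2]{OT}. The \emph{gain} of a cycle is the signed sum of its labels, and a graph is \emph{balanced} if all its cycles have gain zero.

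We denote a labelled graph by one letter $G$. Its underlying simple graph is $H=\si(G)$ and its cycle rank is $\beta(G)$. An edge $e$ of $H$ is \emph{double} if at least two edges of $G$ lie over it, and \emph{single} otherwise; $G-e$ omits all these edges. A vertex is \emph{plain} if it has exactly three neighbours and its three edges are single. To \emph{relabel} a double edge is to replace its labels by any two distinct ones.

If $G$ is connected and drawn in the sphere, the gain of a face is that of its clockwise boundary. These gains sum to zero. We call $G$ \emph{annular} if it has a drawing with exactly two unbalanced faces.

\subsection{The forbidden graphs}
Let $\Kp$ and $\Ks$ be $K_4$ with the edges of a spanning path, respectively a spanning star, doubled. In $K_5-uv$, double one edge at $u$ and one edge at $v$. The result is $A_1$ if these two edges are adjacent and $A_2$ otherwise. Let $\F$ be the set of all labellings of
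\[
\Kp,\quad \Ks,\quad A_1,\quad A_2,\quad K_5,\quad K_{2,2,2}.
\]
A \emph{belt} of the cube consists of the four faces other than an opposite pair. A labelled cube is \emph{negative} if the product of the four gains in some belt is negative.

\begin{lemma}\label{lem:relabel}
If a relabelling of $G$ has a minor in $\F$, then so does $G$.
\end{lemma}
\begin{proof}
Let $xy$ be the relabelled edge and $K\in\F$ the minor. If $xy$ is not contracted in forming $K$, the original pair of edges serves equally well. Otherwise, try contracting each of the two original edges instead. A double edge of $K$ comes from an unbalanced cycle. It is lost for at most one of the two choices, and only if that cycle passes through $xy$. So if both choices fail, $K$ has double edges $ab,ac$ whose cycles pass through $xy$. Leave $xy$ uncontracted. Then $a$ splits into the double edge $xy$, and both $x$ and $y$ are adjacent to $b$ and $c$.

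If $K=A_1$, we get a $K_5$ minor when the other two neighbours of $a$ attach to the same end of $xy$, and $K_{2,2,2}$ otherwise. In the remaining case $K$ has four vertices, and its fourth vertex $d$ meets the third double edge. We get $K_5$ if $d$ is adjacent to both $x$ and $y$, and $A_1$ or $A_2$ otherwise.
\end{proof}

\subsection{Sides}\label{sec:sides}
Suppose that $H$ is $3$-connected and has treewidth at most three. Let $T$ be a set of three vertices. A \emph{bridge} at $T$ is a component of $G-T$ together with $T$ and the edges between them. A \emph{side} $P$ at $T$ is a union of bridges and of edges of $H[T]$, taken with their parallel copies. The vertices in $T$ are its \emph{terminals} and the others are \emph{interior}. The complementary side is $\bar P$. If a terminal has exactly one neighbour in $P$, the edge of $H$ joining them is a \emph{leg} of $P$.

We write $P\succeq Q$ if $Q$ arises from $P$ by deletions, relabellings, and contractions that keep the terminals distinct. Menger's theorem gives two facts.
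\begin{itemize}
\item[(S1)] If $Q\subseteq P$ are sides, three disjoint \emph{linking paths} outside $Q$ join the terminals of $Q$ to those of $P$. We give linked terminals the same name, so that $P\succeq Q$.
\item[(S2)] A side with an interior vertex contracts to a triangle on its terminals, unless its underlying graph is $K_{1,3}$. Indeed it then contains a cycle, which can be linked to $T$.
\end{itemize}
Call $T$ \emph{good} if adding a triangle $\triangle_T$ to $H$ keeps the treewidth at most three. If $P$ contracts to $\triangle_T$, then $\bar P+\triangle_T$ is a minor of $H$, so $T$ is good provided that $P+\triangle_T$ has treewidth at most three. This holds when $\bar P$ also contracts to $\triangle_T$. It also holds when $P$ consists of one interior vertex and an edge in $T$, or of two one-vertex bridges. \emph{Sides are taken at good triples unless stated otherwise.} Extending $A+\triangle_T$ to a $3$-tree gives a third fact.
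\begin{itemize}
\item[(S3)] A bridge $A$ at a good triple $T$ has an interior vertex $u$, its \emph{apex}, such that $A$ keeps treewidth at most three when $T\cup\{u\}$ is made a clique. Each component of $A-T-u$ forms a bridge at a good triple $\{u,x,y\}$ with $x,y\in T$.
\end{itemize}

\section{Periodic Frameworks and the Realizable Dimension}\label{sec:frameworks}

\subsection{Vector configurations}
A \emph{configuration} is a finite spanning set $\A$ of a real vector space $W$. A \emph{realization} is a linear map $\phi$ from $W$ to a Euclidean space. Two realizations are equivalent if they agree in $\|\phi(a)\|$ for all $a\in\A$. We call $\A$ \emph{realizable} if every realization is equivalent to one in $\R^3$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] To prove realizability, it is enough to treat injective realizations. A limit of realizable configurations in $W$ that spans $W$ is realizable.
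\item[(ii)] If $\A$ is realizable, so are its subsets and its images in $W/\R a$ for $a\in\A$.
\item[(iii)] Realizability depends only on the span of the tensors $a\otimes a$. It holds if this span has dimension at most nine.
\item[(iv)] Let $\A_i\subset W_i$ for $i=1,2$, and let $\mathcal C\subset U=W_1\cap W_2$ be such that the tensors $c\otimes c$ span the symmetric square of $U$. If $\A_1\cup\mathcal C$ and $\A_2\cup\mathcal C$ are realizable, so is $\A_1\cup\A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Realizations in $\R^3$ with bounded lengths form a compact set, which gives (i). For (ii), extend a realization from the subspace or pull it back from the quotient. The first part of (iii) is clear. For the second, a nonempty set of positive semidefinite matrices defined by $m$ linear equations contains a matrix of rank $r$ with $\binom{r+1}2\le m$~\cite{Bar}. In (iv), the two realizations in $\R^3$ agree on $U$ up to an orthogonal map.
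\end{proof}

For a labelled graph $G$ on $\{1,\dots,n\}$, put $i_e=(\mathbf e_j-\mathbf e_i,z(e))\in\R^{n+1}$ for an edge $e$ from $i$ to $j$, and put $i_L=\mathbf e_{n+1}$. A periodic framework of the lift is a realization of these vectors, sending $i_e$ to $v_e=p(j)+z(e)\ell-p(i)$ and $i_L$ to $\ell$. By Lemma~\ref{lem:basic}(i), the condition $\ell\neq0$ is immaterial. So the lift has $\rd\le3$ exactly when this configuration is realizable, and we then call $G$ \emph{realizable}. This definition also makes sense for real labels, which we allow in Sections~\ref{sec:obstacles} and~\ref{sec:families}.

Two parallel edges and $i_L$ give three pairwise independent vectors in a plane, so their tensors span its symmetric square. Hence relabelling does not affect realizability, and neither do loops or third parallel edges.

\subsection{The main theorem}
We use two known results.

\begin{theorem}[\cite{Belk,BC}; see also {\cite[Section~2.2]{LV}}]\label{thm:BC}
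A finite graph is $3$-realizable if and only if it has no $K_5$ or $K_{2,2,2}$ minor. A $3$-connected graph without these minors has treewidth at most three or is $V_8$ or $C_5\times C_2$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~6.4 and Proposition~6.5]{OT}}]\label{lem:four}
For a labelled graph on four vertices, the tensors of the vectors $i_e$ and $i_L$ span a ten-dimensional space if and only if the graph contains $\Kp$ or $\Ks$. In that case it is not realizable.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{thm:main}
A $\Z$-symmetric graph $G$ satisfies $\rd(G)\le3$ if and only if it has no minor isomorphic to the lift of
\begin{enumerate}
\item[(i)] any labelling of $\Kp$, $\Ks$, $A_1$, $A_2$, $K_5$ or $K_{2,2,2}$, or
\item[(ii)] a negative cube.
\end{enumerate}
Given the quotient $\Z$-labelled graph, this can be decided in polynomial time.
\end{theorem}

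The proof is completed in Section~\ref{sec:char}.

\begin{eg}
Give the three pairs of opposite faces of the cube the gains $(1,2)$, $(4,8)$, $(16,-31)$. This cube is negative, so its lift is not $3$-realizable. With the gains $(1,-2)$, $(4,-8)$, $(21,-16)$ the lift is $3$-realizable. Neither labelling has a balanced cycle.
\end{eg}

\section{Obstacles}\label{sec:obstacles}

\begin{prop}\label{prop:F}
No member of $\F$ is realizable.
\end{prop}
\begin{proof}
Lemma~\ref{lem:four} covers $\Kp$ and $\Ks$. Taking the quotient by $i_L$ reduces $K_5$ and $K_{2,2,2}$ to Theorem~\ref{thm:BC}. In $A_1$ or $A_2$, relabel the double edge $ua$ generically and contract it. The two edges from $a$ to the other neighbours of $u$ become double, so $\Kp$ or $\Ks$ appears.
\end{proof}

We now set up notation for the cube. Let its colour classes be $\{1,2,3,4\}$ and $B$. Each pair $a,b\in\{1,2,3,4\}$ lies on one face, with gain $\delta_{ab}=\delta_{ba}$. Opposite faces correspond to complementary pairs. Suppose that the boundary of this face passes through $i,a,j$ in this order. In a framework, let $d_{ab}$ be the squared length of the sum of the two edge vectors along $i,a,j$, and let $\xi_{ab}=2\langle\ell,p(j)-p(i)\rangle$. Then
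\begin{equation}\label{eq:cube}
d_{ab}-d_{ba}=\delta_{ab}\xi_{ab}+c_{ab}\|\ell\|^2,\qquad \xi_{ab}=-\xi_{ba},\qquad \sum_{b\ne a}\xi_{ab}=0,
\end{equation}
where $c_{ab}$ depends only on the labels. All these quantities are linear in the Gram form $X$ on the four-dimensional space spanned by $i_L$ and the $\mathbf e_i-\mathbf e_j$ with $i,j\in B$. Conversely, numbers $d_{ab},\xi_{ab},\|\ell\|^2$ satisfying~\eqref{eq:cube} come from a unique symmetric form on that space.

\begin{prop}\label{prop:negative}
A negative cube is not realizable.
\end{prop}
\begin{proof}
We may assume $\delta_{12}\delta_{13}\delta_{24}\delta_{34}<0$. We first find $t_{ab}=-t_{ba}$ and $\varphi_a$ with
\[
t_{ab}\delta_{ab}=\varphi_a-\varphi_b,\qquad \prod_{b\neq a}t_{ab}>0 .
\]
Take $\varphi_1,\varphi_4$ near $1$ and $\varphi_2,\varphi_3$ near $0$. This determines $t$ on the belt. The products $t_{12}t_{13}$ and $t_{42}t_{43}$ have opposite signs, as do $t_{21}t_{24}$ and $t_{31}t_{34}$. So small $t_{14},t_{23}$ of suitable signs make all four products positive, and we set $\varphi_1-\varphi_4=t_{14}\delta_{14}$ and $\varphi_2-\varphi_3=t_{23}\delta_{23}$. By~\eqref{eq:cube}, $\sum_a\sum_b t_{ab}d_{ab}$ is a fixed multiple of $\|\ell\|^2$.

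Fix $a$. Let $q_1,q_2,q_3$ be the positions of its neighbours in the lift, and let $t_k$ be the weight $t_{ab}$ on the side of their triangle opposite $q_k$. The number $\sigma=t_1t_2+t_1t_3+t_2t_3$ is nonzero, since one $t_k$ is small. Put $\omega_k=\sigma/t_k$. Then $\omega=\sum_k\omega_k=\sigma^2/(t_1t_2t_3)>0$ and $\omega_i\omega_j/\omega=t_k$ for $\{i,j,k\}=\{1,2,3\}$. With $\bar q_a=\sum_k\omega_kq_k/\omega$, we get
\[
\sum_k\omega_k\|p(a)-q_k\|^2=\sum_b t_{ab}d_{ab}+\omega\|p(a)-\bar q_a\|^2 .
\]
Take a framework with $X$ positive definite and $p(a)=\bar q_a$ for all $a$. Summing the identity over $a$ shows that $p(a)=\bar q_a$ in every equivalent framework. The three edge vectors at $a$ then satisfy a fixed linear relation with nonzero coefficients, so their lengths determine the $d_{ab}$. By~\eqref{eq:cube}, these determine $\xi$ on the belt, then all of $\xi$, and then $X$. So every equivalent framework spans four dimensions.
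\end{proof}

\section{Realizable Families}\label{sec:families}

\subsection{Gluing operations}
To \emph{eliminate} a plain vertex $w$ is to delete it and add the balanced triangle $\triangle_w$ whose edges carry the gains of the three paths through $w$. If the result is realizable, so is $G$, by Lemma~\ref{lem:basic}(iv). Contracting $w$ into a neighbour instead retains any two chosen edges of $\triangle_w$.

\begin{lemma}\label{lem:reduce}
Let $G$ have at least four vertices, and let $H$ have no $K_5$ or $K_{2,2,2}$ minor. Suppose that \textup{(R1)} holds, or that $H$ is $3$-connected and one of \textup{(R2)--(R4)} holds. Then one can find at most two proper minors of $G$ such that $G$ is realizable if and only if they all are.
\begin{itemize}
\item[(R1)] $G$ has a loop or three parallel edges, or $H$ is not $3$-connected.
\item[(R2)] Two neighbours of a plain vertex are joined by a double edge.
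\item[(R3)] $G-e$ is balanced for some edge $e$ of $H$, or $G-e-f$ is balanced for a double edge $e$ and another edge $f$ of $H$.
\item[(R4)] $H$ has treewidth at most three, and some balanced side has an interior vertex but is not just a plain vertex with its edges.
\end{itemize}
\end{lemma}
\begin{proof}
Each gluing below uses Lemma~\ref{lem:basic}(iv).

(R1) Loops and third parallel edges can be deleted. At a separation of order at most one, glue along $\R i_L$. Otherwise let $G_1,G_2$ be the parts at a $2$-cut $\{a,b\}$. If $G_1$ is balanced, glue along the edge $ab$ that carries the gain of its $a$--$b$ paths. Then $G_1+ab$ is realizable by Theorem~\ref{thm:BC}, and $G_2+ab$ is a minor of $G$. If neither part is balanced, each contracts to a double edge $ab$ by Menger's theorem. We then glue along the plane spanned by this edge and $i_L$.

(R2) By Lemma~\ref{lem:basic}(iii), eliminating the vertex is equivalent to contracting it into its third neighbour.

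(R3) Switch so that the balanced subgraph has all labels $0$. Let $u,w$ be the vectors of $e,f$ with label $0$. If $G-e$ is balanced, glue along $\R u$; then $G$ is realizable by Theorem~\ref{thm:BC}. Otherwise some edge over $f$ has a label $\gamma\ne0$. Contracting it identifies $i_L$ with $-w/\gamma$, so it turns $i_L$ and the two edges over $e$ into three pairwise independent vectors in $U=\R u+\R w$. Glue this minor along $U$ to the vectors of $e$, $f$ and $i_L$, which span only three dimensions.

(R4) By (S2), replacing the side by a balanced triangle gives a minor. The side together with this triangle is realizable by Theorem~\ref{thm:BC}, and we glue along the triangle.
\end{proof}

A graph with at least four vertices is \emph{irreducible} if none of (R1)--(R4) applies. Graphs with at most three vertices are trivially realizable.

\subsection{Cycle rank at most five}

\begin{lemma}\label{lem:nullity}
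Let $K$ be a $3$-connected cubic graph on at most eight vertices, other than the cube. Give its edges real weights such that the edges of nonzero weight form a connected spanning subgraph. If the weighted Laplacian $M$ is positive semidefinite, its nullity is at most three.
\end{lemma}
\begin{proof}
Modulo constants, the Laplacian form is the direct sum of the forms of the blocks of the support. So the nullity minus one is a sum of contributions of the blocks, and cut edges contribute $0$. Within a block, a vertex of degree two with distinct neighbours has a positive diagonal entry. Taking the Schur complement replaces its two edges by one edge of nonzero weight, and preserves semidefiniteness and nullity. A block of cycle rank at most two shrinks in this way to two vertices, so it contributes at most $1$.

Blocks containing cycles are vertex disjoint, so there are at most two. If there are two, each has at most five vertices and at least three edges of $K$ leaving it. Each then has cycle rank at most two, and we are done. So suppose there is one, of cycle rank $\beta\ge3$. It shrinks to a $2$-connected cubic multigraph on $2\beta-2$ vertices, in which every vertex meets an edge that has no parallel. For $\beta=3$ the Laplacian is nonzero, which suffices.

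For $\beta=4$ we must exclude rank at most two. Such a Laplacian is the Gram matrix of six nonzero vectors in $\R^2$, with non-adjacent vertices orthogonal. The graph of non-adjacent pairs is then bipartite with minimum degree at least two, hence connected. So the vectors lie on two orthogonal lines, and those on one line form a clique. The two cliques must be triangles. They are joined by edges without parallels, contradicting orthogonality.

For $\beta=5$ the block is $K$, and we must exclude rank at most four. Suppose $K$ has a triangle. Its three outside neighbours are distinct. A null vector of its principal submatrix extends by zero to a null vector of $M$, and the rows of these neighbours force it to vanish. So the submatrix is positive definite, and its Schur complement has rank at most one. The two vertices not adjacent to the triangle keep their rows, so they have the same closed neighbourhood. This contradicts $3$-connectivity.

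Otherwise $K=V_8$, with rim $0,1,\dots,7$. Put $m^v_{ij}=M_{iv}M_{jv}/M_{vv}$. For each $v$, the product of these numbers over the three pairs of neighbours is positive. The Schur complement of the independent set $\{0,2,5\}$ has entries $M_{ij}-m^0_{ij}-m^2_{ij}-m^5_{ij}$ and rank at most one. Its entries at $17,47,13,36$ are nonzero, so after changing signs of coordinates all its entries are positive. Then $m^0_{17},m^0_{47}<0$ gives $m^0_{14}>0$, and $m^2_{13},m^2_{36}<0$ gives $m^2_{16}>0$. Hence $m^5_{14},m^5_{16},m^5_{46}$ are all negative, a contradiction.
\end{proof}

\begin{prop}\label{prop:five}
If $\beta(G)\le5$ and $G$ has no cube minor, then $G$ is realizable.
\end{prop}
\begin{proof}
First let $G$ be a labelling of a graph $K$ as in Lemma~\ref{lem:nullity}, and take an injective realization. Put $c=(n-1,-1,\dots,-1)$. Among all equivalent frameworks, maximize $\langle\ell,\sum_ic_ip(i)\rangle$. This is a bounded and strictly feasible semidefinite program in the Gram form. By duality there are weights $\omega$ such that
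\[
\Omega(p,\ell)=\sum_{e=ij}\omega_e\bigl(p(j)+z(e)\ell-p(i)\bigr)^2+\omega_L\ell^2-\ell\sum_ic_ip(i)
\]
is nonnegative on real-valued $(p,\ell)$ and vanishes on each coordinate of an optimal framework.

Taking $\ell=0$ shows that the Laplacian of $\omega$ is positive semidefinite. Its support is connected and spanning. Otherwise, take $\ell=1$ and let $p$ be a multiple of the indicator of a component; since no nonempty proper subset of the $c_i$ sums to zero, $\Omega$ would be unbounded below. Put the optimal $\ell$ on the first axis. All other coordinates of $p$ lie in the kernel of the Laplacian. By Lemma~\ref{lem:nullity}, the optimal framework spans at most $1+2$ dimensions.

In general, (R1) lets us assume that $H$ is $3$-connected with no loops or triple edges in $G$. Split a vertex of degree at least four in $G$ into two adjacent vertices, each with at least two distinct old neighbours. This preserves $3$-connectivity and $\beta$. Repeating, we obtain $G$ as a contraction of a $3$-connected cubic graph on at most eight vertices. If this graph is the cube, distribute the four edges differently in the last split, which creates an odd cycle.
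\end{proof}

\begin{prop}\label{prop:cube}
A cube that is not negative is realizable.
\end{prop}
\begin{proof}
We use the notation of Section~\ref{sec:obstacles}. The three products of gains of opposite faces are all nonnegative or all nonpositive. By Lemma~\ref{lem:basic}(i), we may perturb the labels so that they are all positive or all negative. Then $\varepsilon=\sign\prod_{b\neq a}\delta_{ab}$ does not depend on $a$.

Fix a framework, with form $X$. A triple $(d_{ab})_{b}$ is \emph{admissible} if it is attained by three vectors having the lengths of the edges at $a$. The admissible triples form a convex set. Placing the three vectors on a line gives a triple $(d^*_{ab})_b$ in which each entry is as small or as large as possible. Every pattern with an odd number of small entries occurs. Choose the pattern for which
\[
r_{ab}:=-\varepsilon\,(d^*_{ab}-d_{ab})/\delta_{ab}\ge0\qquad\text{for all }b\neq a.
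\]
A Markov chain with rates $r_{ab}$ has a stationary measure. So there are $s_a\ge0$ with $\max_a s_a=1$ and $\sum_b(s_ar_{ab}-s_br_{ba})=0$ for each $a$. Replace $d_{ab}$ by $d_{ab}+s_a(d^*_{ab}-d_{ab})$ and $\xi_{ab}$ by $\xi_{ab}-\varepsilon(s_ar_{ab}-s_br_{ba})$. The relations~\eqref{eq:cube} persist, so we obtain a symmetric form $X'$ with the same value of $\|\ell\|^2$.

The form $X'$ is not positive definite, because a triangle with $s_a=1$ is collinear. Hence the segment from $X$ to $X'$ contains a singular positive semidefinite form, and all four of its triples are admissible. This form places $B$ and $\ell$ in $\R^3$, and each of $1,2,3,4$ can be attached there.
\end{proof}

Call $G$ \emph{central} if there is a set $B$ of four vertices such that every other vertex is plain and has all its neighbours in $B$.

\begin{prop}\label{prop:central}
Let $G$ be connected, loopless and central, with $\beta(G)\ge6$. If $G$ has no $\Kp$ or $\Ks$ minor, it is realizable.
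\end{prop}
\begin{proof}
For a set of labelled edges on $B$, let $r$ be the rank of their tensors modulo that of $i_L$. Keep the edges $E_B$ of $G[B]$, and choose two edges from each $\triangle_w$ with $w\notin B$. Every choice is a minor of $G$, so it has rank at most eight by Lemma~\ref{lem:four}. By Rado's theorem on independent transversals~\cite{Sch}, the maximum rank equals
\[
\min_{S\subseteq V(G)\setminus B}\Bigl(r\bigl(E_B\cup\textstyle\bigcup_{w\notin S}\triangle_w\bigr)+2|S|\Bigr).
\]
Take a minimizer $S$. Eliminate the vertices outside $B\cup S$, and keep only a basis of the edges on $B$. The resulting graph $G_S$ is connected, with $4+|S|$ vertices and at most $(8-2|S|)+3|S|$ edges, so $\beta(G_S)\le5$. If $|S|=4$, no edge on $B$ was present and $G=G_S$, contrary to $\beta(G)\ge6$. So $G_S$ has at most seven vertices. It is realizable by Proposition~\ref{prop:five}, and hence so is $G$.
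\end{proof}

\subsection{Flows on seven vertices}
A \emph{flow} on a graph $\Gamma$ assigns vectors to the oriented edges so that the net outflow at every vertex is zero. Flows are the realizations of a configuration with one vector for each edge. We call $\Gamma$ \emph{flow-realizable} if this configuration is realizable. By Lemma~\ref{lem:basic}(ii), the property is closed under minors.

Let $G$ be a connected plane graph with real labels. Its frameworks correspond to assignments of vectors to the edges of the dual $G^*$ with net outflow $\delta_F\ell$ at each face $F$ of gain $\delta_F$. Any real numbers $\delta_F$ with sum zero occur as gains. In particular, if $G$ is annular with unbalanced faces $s,t$, its frameworks are the flows on
\[
\Gamma(G):=G^*+st .
\]

Let $\Gamma_0$ be the complete join of a triangle $xyw$ and a path $1234$, and let $e=xy$. We determine the possible values of $\|v_e\|$ when all other lengths are fixed.

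\begin{lemma}\label{lem:extreme}
Let $v$ be a flow on $\Gamma_0$. There are flows $v^+,v^-$ with the same lengths as $v$ on all edges except $e$, such that $\|v^-_e\|\le\|v_e\|\le\|v^+_e\|$, the flow $v^+$ lies in $\R^3$, and either $v^-$ lies in $\R^3$ or $v^-_e=0$.
\end{lemma}
\begin{proof}
By compactness we may assume that $v$ is an injective realization, so that all lengths are nonzero. Replace $v$ by a flow that maximizes or minimizes $\|v_e\|$ subject to the other lengths, and suppose $v_e\ne0$. It suffices to find an equivalent flow in $\R^3$.

Semidefinite duality gives weights $\omega$ with $\omega_e\neq0$ such that $\sum_f\omega_fu_f^2$ is nonnegative on real flows $u$ and vanishes on each coordinate of $v$. Hence there are points $q_i$ with $\omega_fv_f=q_j-q_i$ for each edge $f=ij$. The components of the spanning subgraph of edges of weight zero will be called \emph{parts}. The map $q$ is constant on each part, so every edge inside a part has weight zero. In particular $x$ and $y$ lie in different parts.

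Let there be $k$ parts, and let the vectors on edges between parts span $s$ dimensions. Contract the parts, and let $\Lambda$ be the Laplacian with weights $1/\omega_f$. The coordinates of $q$ lie in its kernel, so $s\le k-1-\rank\Lambda$. An induced path on $m$ vertices without parallel edges gives $\rank\Lambda\ge m-1$.
\begin{itemize}
\item If $k=7$, the path $1234$ gives $\rank\Lambda\ge3$.
\item If $k=6$, the five singleton parts contain an induced path on three vertices unless they form a clique. In that case we may assume that the remaining part is $\{1,2\}$, and we use the path $\{1,2\},3,4$. So $\rank\Lambda\ge2$.
\item Among any three singleton parts two are adjacent, which gives $\rank\Lambda\ge1$.
\end{itemize}
Thus $s\le3$. Place the vectors on edges between parts in $\R^3$, and treat each part $U$ separately, preserving the Gram matrix of its net inflows.

If $|U|\le3$, the inflows and the edges inside $U$ span at most three dimensions. If $|U|=4$, then $s\le2$, so there are at most $3+6$ constraints and Lemma~\ref{lem:basic}(iii) applies. Let $|U|\ge5$. Then $s=1$, since for $k=3$ one of the two singletons is $x$ or $y$ and is adjacent to the other. So the inflows are multiples of one vector. Moreover $\Gamma_0[U]$ is a subgraph of the planar graph $\Gamma_0-x\cong\Gamma_0-y$. The dual of this graph is cubic on eight vertices and has a triangle, so Proposition~\ref{prop:five} applies to it.
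\end{proof}

\begin{lemma}\label{lem:wheel}
The frameworks in $\R^3$ of a wheel with five spokes and prescribed edge lengths form a connected space modulo congruence.
\end{lemma}
\begin{proof}
Put the hub at the origin. If a spoke has length zero, the other rim vertices can be placed one after another, each on a sphere, on a circle or at a point. The space is then connected. Otherwise we have a spherical pentagon $P_1\cdots P_5$ with prescribed sides. The lengths $(d,d')$ of $P_1P_3$ and $P_1P_4$ range over a convex polygon $C$, defined by the spherical triangle inequalities of three triangles. A triangle is \emph{flat} when one of its inequalities is tight.

From a point of $C$, vary $d$ alone, or vary $d'$ alone, or move towards $(0,\alpha)$, where $\alpha$ is the length of $P_3P_4$. The three moves show that, of any two of the triangles, one is flat somewhere on $C$. For $\epsilon\in\{\pm1\}^3$, let $Z_\epsilon$ be the set of pentagons with $\epsilon_k\det(P_1,P_{k+1},P_{k+2})\ge0$ for $k=1,2,3$. It is compact and maps onto $C$ with connected fibres, so it is connected. Two such sets meet if their signs differ only at a triangle that can be flat. At most one triangle is never flat, and a reflection reverses all three signs.
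\end{proof}

\begin{lemma}\label{lem:interval}
For fixed lengths on the other edges of $\Gamma_0$, the values of $\|v_e\|$ over flows in $\R^3$ form an interval.
\end{lemma}
\begin{proof}
Contract $e$. The result is a plane graph in which each vertex of the fan $\Gamma_0-x-y$ is joined twice to the merged vertex. A flow amounts to a position for each face, up to translation. The faces are the triangles $B_1,B_2,B_3$ of the fan, five triangles $P_1,\dots,P_5$ in cyclic order at the merged vertex, and five digons $R_1,\dots,R_5$. The prescribed distances are those from $B_1$ to $P_1,P_2,B_2$, from $B_3$ to $P_4,P_5,B_2$, from $B_2$ to $P_3$, and from $R_k$ to $P_k,P_{k+1}$. The vector $v_e$ depends only on the $P_k$ and $R_k$.

Consider the wheel with hub $B_2$ and rim $P_1\cdots P_5$. Its squared edge lengths, over all solutions in all dimensions, form a compact convex set $\Theta$. Let $Z$ be the space, modulo congruence, of placements of $B_2$, the $P_k$ and the $R_k$ in $\R^3$ with wheel lengths in $\Theta$ and the prescribed distances from the $R_k$. Every point of $Z$ extends to a solution in $\R^3$, because attaching $B_1$ or $B_3$ depends only on the shape of a triangle. The fibres of $Z\to\Theta$ are nonempty, since wheels are $3$-realizable. They are connected by Lemma~\ref{lem:wheel}, since each $R_k$ ranges over a connected set. So $Z$ is connected.
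\end{proof}

\begin{prop}\label{prop:seven}
Let $\Gamma$ be a simple graph on at most seven vertices that becomes planar on deleting one edge. Then $\Gamma$ is flow-realizable.
\end{prop}
\begin{proof}
Add isolated vertices to make seven. Lemmas~\ref{lem:extreme} and~\ref{lem:interval} show that a subgraph of $\Gamma_0$ is flow-realizable if it becomes so on deleting $e$. Indeed, the hypothesis lets us move a flow with $v^-_e=0$ into $\R^3$. Since the path on four vertices is self-complementary, we obtain a rule: \emph{if the complement of a graph on seven vertices contains a path on four vertices, we may delete the edges among the other three.}

By Euler's formula, $\Gamma$ contains neither $K_{3,4}$ nor $K_6$ minus an edge. The first fact shows that its complement has a component with at least five vertices, and the second that this component is not a star. So the complement has a path on four vertices with an edge leaving it. After one use of the rule, the complement contains a path $12345$. The rule then deletes $56,57,67,16,17$, so that the complement contains the cycle $12\cdots7$. It next deletes all pairs $\{i,i+2\}$ modulo $7$. What remains is a subgraph of a $7$-cycle, which is flow-realizable.
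\end{proof}

\section{Irreducible Graphs}\label{sec:structure}

Let $X_9$ consist of two triangles $pqr$ and $p'q'r'$, three paths $pp_0p'$, $qq_0q'$, $rhr'$, and the edges $hp_0,hq_0$. This section proves the following purely combinatorial statement.

\begin{theorem}\label{thm:structure}
Let $G$ be an irreducible $\Z$-labelled graph with no minor in $\F$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\beta(G)\le5$.
\item[(b)] $G$ is central.
\item[(c)] $G$ has at least six vertices, and some relabelling of $G$ is annular.
\item[(d)] $G$ is a labelling of $X_9$ in which $G-pq-p'q'$ is balanced.
\end{enumerate}
\end{theorem}

Throughout the section, $G$ satisfies the hypotheses but neither (a) nor (b). We write $K_4^*$ for either of $\Kp,\Ks$. By Lemma~\ref{lem:relabel}, no sequence of minor operations and relabellings produces $K_4^*$.

\subsection{The graphs $V_8$ and $C_5\times C_2$}

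\begin{lemma}\label{lem:V8}
$H\neq V_8$.
\end{lemma}
\begin{proof}
Suppose $H=V_8$, with rim $0,\dots,7$. As $\beta(G)\ge6$, there is a double edge $e$. From every other double edge keep one edge, relabelled so that all cycles through it are unbalanced. Let $z_i$ be the gain of the cycle $(i,i+1,\dots,i+4)$.

Suppose that $e$ meets $0$. Contract the three sets in one of the lists
\[
\{3,4,5\},\{6,7\},\{1,2\};\qquad \{4,5,6\},\{3,7\},\{1,2\};\qquad \{2,3,4\},\{1,5\},\{6,7\}.
\]
This gives $K_4^*$ unless, respectively, $z_1z_3=0$, $(z_1-z_2)z_3=0$ and $z_1(z_2-z_3)=0$. So at most one of $z_1,z_2,z_3$ is nonzero. The same argument applies at the other end of $e$.

If $e=04$, at most one of $z_5,z_6,z_7$ is nonzero too. Each $z_i+z_{i+4}$ equals the gain of the rim, so the rim is balanced. If $e=01$, at most one of $z_2,z_3,z_4$ is nonzero. Moreover $z_1z_4=0$, as otherwise contracting $12,34,56,70$ gives $K_4^*$. In either case, deleting $e$ and one spoke $f$ leaves a balanced graph.

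By (R3), there must be a further double edge $g$. It lies on no cycle of $V_8-e-f$, so $e,f,g$ meet at a vertex. If $f$ is single, then $G-e-g$ is balanced, contrary to (R3). If $f$ is double, $G$ has a $\Ks$ minor.
\end{proof}

\begin{lemma}\label{lem:prism}
If $H=C_5\times C_2$, then $G$ is annular.
\end{lemma}
\begin{proof}
Keep one edge from each double edge, relabelled so that all cycles through it are unbalanced. The dual graph has a cycle $12345$ and two poles $N,S$. Suppose that three faces are unbalanced. Up to symmetry they are the middle vertices of the paths in one row of the following table.
\[
\begin{array}{c|c}
\text{branch vertices}&\text{paths}\\\hline
1,2,3,4& 1N3,\ 2S4,\ 154\\
S,1,3,5& 123,\ 345,\ 5N1\\
S,1,2,3& 1N3,\ 34S,\ S51\\
N,S,1,2& N4S,\ 23N,\ 15S\\
N,S,1,3& 123,\ 34N,\ N5S
\end{array}
\]
The remaining three pairs of branch vertices are adjacent. So each row gives a spanning subdivision of $K_4$ in the dual, and the corresponding contraction of the prism is $K_4^*$.

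Hence at most two faces are unbalanced. If $e$ were a double edge, these would be the two faces at $e$, and $G-e$ would be balanced. By (R3), $G$ has no double edge and is not balanced, so it is annular.
\end{proof}

\subsection{Ends}
By Theorem~\ref{thm:BC}, we may now assume that $H$ has treewidth at most three. By (R4), every balanced bridge is a plain vertex. By (R2) and (R4), a triangle of $H$ through a plain vertex consists of single edges and is unbalanced. Likewise two plain vertices with the same neighbours, called \emph{twins}, form an unbalanced side.

A side is \emph{wild} if it contains an unbalanced bridge. Put $\rho(P)=|E(P)|-|V(P)|+3$, and let $\rho_0(P)$ be the same count in $H$. Then
\[
\rho(P)+\rho(\bar P)=\beta(G)+2\ge8,\qquad \rho_0(P)+\rho_0(\bar P)=\beta(H)+2 .
\]

We describe a graph on the terminals $a,b,c$ by listing its edges, writing $ab^2$ for a double edge. Two edges $ab$ with different labels add up to $ab^2$. A side is \emph{full} if it is $\succeq ab^2+ac^2+bc$ for some naming of the terminals. It is \emph{rich} if it is $\succeq ab^2+ac+bc$ for at least two of the three choices of the doubled pair. We need the following sides.
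\begin{itemize}
\item $Y_a$, $Y_{ab}$, $Y_{abc}$: one interior vertex, joined doubly to the indicated terminals and singly to the others.
\item $D_a$: an unbalanced triangle $auw$ with legs $ub$ and $wc$, all edges single.
\item $C_a$: a vertex $u$ and three plain vertices $w_{ab},w_{bc},w_{ca}$, with $w_{xy}$ adjacent to $u,x,y$. Of the three $4$-cycles through $u$, only the one through $a$ is unbalanced.
\item $F_a$: a plain vertex together with edges $ab,ac$, both triangles being unbalanced.
\end{itemize}
Since $K_4^*$ is excluded, a full graph cannot face $Y_a$ across a triple. Nor can $ac^2+ab+bc$ face $Y_{ab}$, or a triangle face $Y_{abc}$. In particular, a rich graph cannot face $Y_{ab}$.

The following are checked by contracting edges.
\begin{itemize}
\item[(M1)] $Y_a\succeq ab^2+bc$ and $Y_a\succeq ac^2+bc$. Contracting the double edge after a generic relabelling gives $Y_a+ab\succeq ab^2+ac$ and $Y_a+ab+ac\succeq ab^2+ac^2$. Hence $Y_a$ with two edges of the triangle is rich, and with all three is full.
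\item[(M2)] $D_a$ has the minors $Y_a$, $ab^2+ac$, $ac^2+ab$ and the triangle. With a leg added at $a$, it also has $D_b$ and $D_c$.
\item[(M3)] $C_a\succeq Y_a$ together with any two edges of the triangle.
\item[(M4)] $F_a$ is rich and $F_a\succeq ab^2+ac^2$. Twins contract to $F_a$, where $a$ is a terminal at which their label difference is unlike the other two.
\end{itemize}
Each of $Y_a,D_a,C_a$ can be drawn in a disc with its terminals on the boundary, and has exactly one unbalanced inner face. In the first two minors in (M1), and in (M2) and (M3), each single edge between terminals can be taken to be the corresponding \emph{boundary path}.

One more consequence of $3$-connectivity will be used often. Let $E\subseteq P$ be sides, and remove from $P$ the edges and interior vertices of $E$.
\begin{itemize}
\item[(S4)] If a component of the remainder contains only one linking path, it is a single vertex, or it is a leg of $P$ at a terminal where $E$ has no leg.
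\end{itemize}
So if $E$ has a leg at $x$ and $P$ does not, the linking path at $x$ is connected to another one.

\begin{lemma}\label{lem:ends}
Let $A$ be an unbalanced bridge at $T_0$. Then $A$ contains an unbalanced bridge $E$ at a triple $T$ such that $H+\triangle_{T_0}+\triangle_T$ has treewidth at most three, $E\succeq Y_a$ for some $a$, and $\bar E$ is wild. Moreover, $E$ is one of the following:
\begin{enumerate}
\item[(i)] a single vertex meeting a double edge;
\item[(ii)] $D_a$ or $C_a$;
\item[(iii)] $F_u$ at $\{u,a,b\}$ together with a leg $uc$;
\item[(iv)] a bridge containing twins, in which case $E\succeq Y_a+ab$ for some naming.
\end{enumerate}
\end{lemma}
We call such an $E$ an \emph{end}.
\begin{proof}
Choose $E$ minimal among the unbalanced bridges in $A$ that satisfy the treewidth condition, and let $u$ be its apex. By (S3) and minimality, all other interior vertices are plain, each adjacent to $u$ and two terminals. Contracting them into $u$ gives $E\succeq Y_a$. As $G$ is not central, $\bar E$ is wild. Applying the same argument inside $\bar E$ gives $\bar E\succeq Y_x$, so $E$ is not full.

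Suppose $w,w'$ are twins at $\{u,a,b\}$. Their paths from $u$ to one of $a,b$, say $a$, have different gains. Contracting $wu$ and $w'a$ gives $E\succeq Y_a+ab$. Otherwise there are at most three interior vertices besides $u$. If there are none, we have (i).

If there is one, at $\{u,a,b\}$, then $uc$ is present. If $ua$ and $ub$ are both present, we have (iii). Otherwise $u$ has three neighbours, two of them adjacent. By minimality $u$ is plain, so $E$ is $D_a$ or $D_b$.

Suppose there are two, $w$ at $\{u,a,b\}$ and $w'$ at $\{u,a,c\}$. If $uc$ were absent, $\{u,w\}$ would form a smaller bridge at a good triple, unbalanced by (R4). So $uc$ is present, and likewise $ub$. Contracting $ub,wa,w'c$ then shows that $E$ is full, a contradiction.

Suppose there are three. If an edge $ua$ is present, contracting $ua,w_{ab}b,w_{ca}c,w_{bc}b$ shows that $E$ is full. If the $4$-cycles through $b$ and $c$ are both unbalanced, contracting $uw_{bc},w_{bc}c,w_{ca}a,w_{ab}b$ does the same. So $E$ is $C_a$ for some naming.
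\end{proof}

\begin{lemma}\label{lem:rich}
A side with $\rho_0\ge4$ is rich. Consequently, if $P\succeq Y_{ab}$, then $\rho_0(\bar P)\le3$.
\end{lemma}
\begin{proof}
Removing a leg keeps the triple good and does not change $\rho_0$, so assume that the side has no leg. If it is not wild, it contains twins or $F_a$, and (M4) applies. Otherwise it contains an end $E$. Ends of types (iii) and (iv) are rich by (M4), and $C_a$ is rich by (M3). If $E$ is a single vertex, (S4) supplies two edges of the triangle and (M1) applies. If $E=D_a$, then (S4) supplies either two such edges or the edge $bc$, and $D_a+bc$ is rich by (M2).
\end{proof}

\begin{lemma}\label{lem:apex}
Let $P$ be wild. Then $P\succeq Y_{ab}$, or $P\succeq Y_a$ together with an edge between terminals, or $P$ is $Y_a$, $D_a$, or $D_a$ with a single leg added at $a$. In the last three cases $\rho(P)=3$.
\end{lemma}
\begin{proof}
Take an end $E\subseteq P$. By Lemma~\ref{lem:ends}, (M3) and (M4), we may assume that $E$ is $Y_a$ or $D_a$. If two linking paths are connected outside $E$, we get the required edge. Otherwise, by (S4), $P$ is $E$ or $D_a$ with a leg at $a$. A double leg gives $Y_{ab}$ by (M2).
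\end{proof}

\begin{lemma}\label{lem:small}
$\beta(H)\ge5$, and $H$ has at least six vertices.
\end{lemma}
\begin{proof}
Otherwise $H$ is $K_4$, $K_5-uv$, the wheel with four spokes, the triangular prism, or $K_{3,3}$. In the first case $G$ is central. In the second, neither $u$ nor $v$ is plain, so $G$ contains $A_1$ or $A_2$. In the other cases, Lemma~\ref{lem:rich} shows that no vertex with three neighbours meets two double edges, and there are at least two double edges.

In the wheel no rim vertex is plain, so each meets exactly one double edge. If all spokes are double, contract a rim edge. If two spokes and the rim edge disjoint from them are double, contract a suitable edge over that rim edge. If two opposite rim edges are double, (R3) gives an unbalanced triangle avoiding them, and we contract its rim edge. Each time we get $K_4^*$.

In the prism with triangles $abc$ and $a'b'c'$, a double edge $bc$ forces $aa'$ to be double by (R2). So we may assume that $aa'$ is double, and so is $bc$ or $cc'$. If $aa',bb',cc'$ are all double, contracting a triangle gives $K_4^*$. Otherwise $a'b'c'$ has a plain vertex or a double edge, so it can be taken unbalanced. Contracting $a'c'$ and $bb'$ then gives $K_4^*$.

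In $K_{3,3}$ with classes $\{u,v,w\}$ and $\{a,b,c\}$, let $ua$ and $vb$ be double. By (R3) and symmetry, some cycle $ubwc$ is unbalanced. Contracting $ub$ and $wc$ gives $K_4^*$.
\end{proof}

\begin{lemma}\label{lem:leg}
Let $P\succeq ab^2+ac^2$ and $\rho_0(P)\ge4$. If $\bar P$ is wild and has a leg at $a$, then $\rho(\bar P)=3$.
\end{lemma}
\begin{proof}
Let $aa_1$ be the leg. Then $P+aa_1\succeq Y_{bc}$. By Lemma~\ref{lem:rich}, $\rho_0(\bar P)\le3$ and $\bar P$ has no minor $Y_{xy}$. So $\bar P$ is some $Y_x$, or it is a triangle $a_1b_1c_1$ with the leg $aa_1$ and possibly legs $bb_1,cc_1$. In the second case, a double edge at $a_1$ would give $K_4^*$, so $a_1$ is plain. The triangle therefore has single edges and is unbalanced. A double leg $bb_1$ would give $\bar P\succeq Y_{bc}$, and similarly for $cc_1$. So all edges are single.
\end{proof}

\begin{lemma}\label{lem:types}
There are no twins, and every end is $Y_a$, $D_a$ or $C_a$ for some $a$.
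\end{lemma}
\begin{proof}
Let $P$ consist of twins, and name the terminals as in (M4). Then $\bar P$ is wild and $\rho(\bar P)\ge4$. Since $P$ is rich, Lemma~\ref{lem:apex} shows that $\bar P$ has some $Y_x$ together with an edge as a minor. But $P$ with any edge is full. For $bc$ this follows from (M4). An edge $ab$ differs from the $a$--$b$ path through one of the twins; contract that twin into $a$ and the other into $c$.

An end of type (iii) is excluded by Lemma~\ref{lem:leg} applied to $F_u$, which has $\rho=4$. A one-vertex end with two double edges is excluded by Lemmas~\ref{lem:rich} and~\ref{lem:small}.
\end{proof}

\subsection{The part between two ends}
Since $G$ is not central, it has an end $E$, at a triple $T$. Lemma~\ref{lem:ends} gives a second end $E'\subseteq\bar E$, at a triple $T'$, such that $H+\triangle_T+\triangle_{T'}$ has treewidth at most three. Let $N$ be $G$ without the edges and interior vertices of $E$ and $E'$.

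Contract $N$ onto three vertices $a,b,c$, each receiving one linking path. We call the result a \emph{core}. Adding a core to either end cannot make it full. By (M1), a core is never a triangle.

A core also has no double edge. Suppose it has $ab^2$. Every end other than $Y_c$ has a minor $ac^2+bc$ or $bc^2+ac$, so both ends are $Y_c$. By (S4), the core can be enlarged by an edge at $c$. But $Y_c+ab^2+ac$ is full.

A \emph{diamond} added to a side at $\{a,b,c\}$ consists of a balanced $4$-cycle $awa'w'$ and edges $wb,w'c$. Here $w,w'$ are plain, and $a'$ replaces $a$ as a terminal.

\begin{lemma}\label{lem:chain}
There is a chain of sides from $E$ to the complement of $E'$ in which each step adds a single edge between terminals, a single leg, or a diamond.
\end{lemma}
\begin{proof}
Take a maximal chain of sides between the two, at arbitrary triples. For any step, the added subgraph with triangles on its two triples is a minor of $N+\triangle_T+\triangle_{T'}$. So all triples in the chain are good. In a $3$-tree, two triangles that differ in more than one vertex are separated by a third. By maximality, consecutive triples therefore differ in at most one vertex.

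Suppose the triple is unchanged. Then one edge of $H$ or one bridge is added, and an edge is single since cores have no double edge. A bridge would be a third bridge at a triple with two unbalanced bridges. Contract it to a plain vertex $w$. Each of $Y_{ab}$, $Y_a$ plus an edge, and $D_a$ becomes full when $w$ is added. For $D_a$, note that one of its boundary paths differs from the corresponding path through $w$, and use (M1) and (M2). By Lemma~\ref{lem:apex}, both unbalanced bridges are single vertices. The rest cannot contract to a triangle, so $H=K_{3,3}$ by (S2). This contradicts Lemma~\ref{lem:small}.

Now suppose that $a'$ replaces $a$ in $\{a,b,c\}$. By maximality, the step consists of bridges at $\{a,a',b\}$ and $\{a,a',c\}$, and possibly the edge $aa'$. Suppose it has a bridge. A bridge with $\rho_0\ge4$ is rich and gives a core with a double edge. So each bridge is a single vertex or a triangle with legs, and has a leg at $a$ or $a'$. If the step were just this bridge, the chain could be refined. Hence the step contains a second connection from $a$ to $a'$. Using it as the linking path, an unbalanced bridge gives a core with a double edge, by (M1). So all the bridges are plain vertices. The same argument excludes an unbalanced cycle formed by two connections, and so excludes the edge $aa'$. As there are no twins, the step is a diamond.

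It remains to exclude a step that is a double leg $aa'$. Let $P$ and $P'$ be the sides on either side of it. The side $P$ has no leg at $a$, so it has a minor $ab^2+ac$ or $ac^2+ab$. This follows from (M1)--(M3), using (S4) when $E=Y_a$. Thus $P+aa'$ has a minor $Y_{xy}$, and $\rho_0(P')\le3$. By symmetry $\rho_0(P)\le3$. Then $\beta(H)\le4$, contrary to Lemma~\ref{lem:small}.
\end{proof}

The edges added between terminals, and the edges $wb,w'c$ of diamonds, are called \emph{rungs}. The \emph{type} of a rung is the pair of linking paths that it joins. Since no core is a triangle, at most two types occur.

Draw $G$ in the sphere with the two ends in disjoint discs. The linking paths divide the rest into three strips, and we draw the rungs of type $xy$ in the strip $xy$. A face between consecutive rungs is balanced, since cores have no double edge. Let $L_{xy}$ and $R_{xy}$ be the faces of the strip $xy$ next to $E$ and $E'$. They coincide if the strip has no rung. Call such a face \emph{free} if it borders the double edge of an end $Y_x$.

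\begin{lemma}\label{lem:annular}
If every face $L_{xy}$ or $R_{xy}$ that is not free is balanced, then a relabelling of $G$ is annular.
\end{lemma}
\begin{proof}
If neither end has a double edge, $G$ is annular. If exactly one has, relabel it so that its two free faces become balanced. The gains of all faces sum to zero, so the digon remains unbalanced.

Suppose that both ends have double edges, $e$ and $f$. If they share a free face, all faces of $G-e-f$ but one are balanced, so $G-e-f$ is balanced, contrary to (R3). Otherwise $G-e-f$ has two merged faces with opposite gains, nonzero by (R3). Relabel $e$ and $f$ so that the four free faces become balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We verify the hypothesis of Lemma~\ref{lem:annular}, except in one situation that leads to (d). Every argument about $E$ has a mirror image for $E'$. Two observations are used repeatedly. First, if $E$ has a leg at $x$, then a rung or a diamond meets that terminal before any further leg is added there. Second:
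\begin{itemize}
\item[$(\ast)$] If $E=D_x$ and a rung joins its terminals $x,y$, then $L_{xy}$ is a triangle through a plain vertex, and hence is unbalanced.
\end{itemize}

\emph{Case 1: an end, say $E'$, is $C_h$.} Let the other terminals be $p,q$. By (M3) and (M1), there is no rung of type $pq$. If the strip $hp$ has a rung, then $R_{hp}$ is balanced, since $Y_h+hp^2$ is full. The same holds for $hq$. Let $L_{xy}$ be a face that is not free. By (M1)--(M3), $E$ has a minor consisting of its boundary edge $xy$ and a double edge on a second pair. By (M3), $E'$ supplies $Y_h$, its own boundary edge $xy$, and an edge on the third pair. If $L_{xy}$ were unbalanced, the two edges $xy$ would differ, and $Y_h$ would face a full graph.

In the remaining cases both ends have $\rho=3$, so there are at least two rungs.

\emph{Case 2: all rungs have type $ab$.} There is no diamond. By (S4), one end has no leg at $c$, say $E=D_c$. The first rung joins the terminals $a,b$ of $E$. Let $a_1b_1$ be the second. Then $a_1\ne a$ and $b_1\ne b$, as otherwise the balanced face between the two rungs would be a triangle through a plain vertex. Let $P=E+ab$. It has $\rho_0(P)=4$, and $\bar P$ has the legs $aa_1,bb_1$ and $\rho(\bar P)\ge4$.

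If $L_{ab}$ were unbalanced, then $P\succeq ab^2+ac^2$, contrary to Lemma~\ref{lem:leg}. Suppose $R_{ab}$ is unbalanced and not free. Then $E'$ with the last rung has a minor $ab^2+ac^2$ or $ab^2+bc^2$. Using the leg $aa_1$ or $bb_1$, we see that $\bar P$ has a minor $Y_{xy}$, contrary to Lemma~\ref{lem:rich}.

By symmetry, it remains to treat $L_{bc}=R_{bc}$ when it is not free. Then $E'$ is $Y_a$, $D_a$, $D_c$ or $D_b$. In the last case, $(\ast)$ gives a leg at $b$ between $E'$ and the last rung. So $E'$, with that leg if needed, has the minor $ac^2+bc$ with $bc$ on the boundary, and so does $E$. If $L_{bc}$ were unbalanced, these minors, two rungs and the leg $aa_1$ would give $\Ks$ on $a,a_1,b,c$, with centre $c$.

\emph{Case 3: rungs of types $hp$ and $hq$ both occur.} We first show that $L_{hp}$ and $L_{hq}$ are balanced or free. Suppose $E$ has the minor $pq^2+hp$ with $hp$ on the boundary. Then $L_{hp}$ is balanced, for otherwise one rung of each type makes $E$ full. This argument and its counterpart for $L_{hq}$ settle every end except $D_h$.

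Let $E=D_h$. A diamond has as a minor a leg at $h$ followed by rungs of both types. So if the first step of the chain is a leg or a diamond, the same argument applies by (M2). Otherwise the first step is a rung, say of type $hp$, and $L_{hp}$ is unbalanced by $(\ast)$. Then $L_{hq}$ is balanced, since otherwise the triangle minor of $D_h$ and two rungs would be full. Let $P$ be the last side in the chain that still has the terminal $h$ of $E$ as a terminal. By $(\ast)$, it contains no rung of type $hq$. Also $\rho_0(P)\ge4$, and $P\succeq hp^2+hq^2$ by (M2). If the next step is a leg, Lemma~\ref{lem:leg} gives $\rho(\bar P)=3$, although $\bar P$ contains $E'$ and a rung. If it is a diamond, then $Y_{pq}$ faces a rich graph by (M1). Both are impossible.

The only face left is $O=L_{pq}=R_{pq}$. Suppose that it is unbalanced and not free, so that neither end is $Y_p$ or $Y_q$. Then $E\succeq hx^2+pq$ for some $x\in\{p,q\}$, with $pq$ on the boundary. Call a rung \emph{suitable} for $E$ if it supplies the missing third pair. Suppose there are suitable rungs for $E$ and for $E'$, in this order, with an edge of the linking path at $h$ between them. The two edges $pq$ differ, so we obtain $K_4^*$.

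A diamond would provide such rungs, so there is none. The first rung is then suitable for $E$ together with the legs preceding it. The only case in doubt is $E=D_p$ with a first rung of type $hp$, or its counterpart for $q$; there $(\ast)$ gives a preceding leg at $p$, so $D_h$ is available. Likewise the last rung is suitable for $E'$. It follows that all rungs meet the linking path at $h$ in the same vertex.

By $(\ast)$, no rung meets the triangle of an end $D_x$. So the other endvertex of every rung is plain. By (R2), neither end is $Y_h$. Two rungs of the same type would bound a balanced triangle through a plain vertex, so there is one rung of each type. Thus $G$ is a labelling of $X_9$. Its only unbalanced faces are $O$ and the two end triangles, so (d) holds.
\end{proof}

\section{Characterization for $d=3$}\label{sec:char}

A simple $3$-connected graph on at least five vertices is \emph{internally $4$-connected} if its edges cannot be partitioned into two sets of size at least four with only three vertices meeting both. We use Robertson's description of the graphs without a $V_8$ minor.

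\begin{theorem}[\cite{MR}]\label{thm:MR}
An internally $4$-connected graph with no $V_8$ minor is planar, or has at most seven vertices, or is the line graph of $K_{3,3}$, or has two vertices whose deletion leaves a cycle, or has four vertices meeting all edges.
\end{theorem}

Deleting an edge from the cube, or a rim edge from $V_8$, leaves the planar dual of $A_1$, respectively $A_2$. So the cube and $V_8$ are the graphs $\Gamma(A_1)$ and $\Gamma(A_2)$ for annular labellings. By Proposition~\ref{prop:F}, neither is flow-realizable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Propositions~\ref{prop:F} and~\ref{prop:negative} and Lemma~\ref{lem:basic}(ii). For sufficiency, let $G$ be a $\Z$-labelled graph that has no minor in $\F$ and no negative cube minor but is not realizable. Choose it with $|V|+|E|$ minimum. By Lemma~\ref{lem:reduce} it is irreducible, so Theorem~\ref{thm:structure} applies.

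If $\beta(G)\le5$, then $G$ has at most eight vertices, and either it has no cube minor or it is a cube. Propositions~\ref{prop:five} and~\ref{prop:cube} exclude these cases, and Proposition~\ref{prop:central} then excludes (b). In case (d), eliminate $r,r',p_0,q_0$. This gives a wheel with four spokes that is balanced apart from two double rim edges. The reduction (R3) turns it into a graph with four vertices and at most eight non-loop edges, which is realizable by Lemma~\ref{lem:basic}(iii).

In case (c), relabel $G$ so that it is annular, with unbalanced faces $s,t$. It still has no minor in $\F$, by Lemma~\ref{lem:relabel}. Its minors have at most two unbalanced faces, so none is a negative cube. Let $\Gamma=\Gamma(G)$, which is not flow-realizable. For each edge $g$, the graph $\Gamma-g$ is flow-realizable: by Theorem~\ref{thm:BC} if $g=st$, and by minimality otherwise, since it corresponds to a contraction of $G$. Hence every minor of $\Gamma$ of smaller cycle rank is flow-realizable. As $\beta(\Gamma)=|V(G)|\ge6$, the graph $\Gamma$ has no cube or $V_8$ minor.

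The dual $G^*$ is the $3$-connected graph $H^*$ with at most two edges subdivided, by $s$ or $t$. By (R3), $s$ and $t$ are not adjacent in $G^*$. So $\Gamma$ is simple and $3$-connected. By Proposition~\ref{prop:seven}, it has at least eight vertices.

We claim that $\Gamma$ is internally $4$-connected. Suppose it has a $3$-separation with at least four edges on each side. Replace either side by a new vertex joined to the three cut vertices. Both resulting graphs are minors of smaller cycle rank, so they are flow-realizable. Gluing along the three net flows across the cut makes $\Gamma$ flow-realizable, a contradiction.

We now go through Theorem~\ref{thm:MR}.
\begin{itemize}
\item If $\Gamma$ is planar, its flows are the frameworks of its dual, which has no $K_5$ or $K_{2,2,2}$ minor. So $\Gamma$ is flow-realizable by Theorem~\ref{thm:BC}.
\item The line graph of $K_{3,3}$ minus an edge has nine vertices, seventeen edges and five triangles. By Euler's formula it is not planar, whereas $\Gamma-st$ is.
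\item Suppose $\Gamma-x-y$ is a cycle. No vertex of degree three lies in a triangle. So either every vertex of the cycle is adjacent to both $x$ and $y$, or they are adjacent to $x$ and $y$ alternately. The cycle has length at least six, so $\Gamma$ has a cube minor.
\item Suppose four vertices meet all edges. Each other vertex misses at most one of them, and no two miss the same one. So $\Gamma$ contains $K_{4,4}$ minus a perfect matching, which is the cube.
\end{itemize}
Each case is a contradiction, and the characterization follows.

For the algorithm, first reject if $H$ has a $K_5$ or $K_{2,2,2}$ minor. Then apply Lemma~\ref{lem:reduce} exhaustively. Each reduction can be found by inspecting pairs of edges or triples of vertices; for (R4) it suffices to test single bridges, twins, and a plain vertex with one edge. Only (R1) branches, and it does so at a separation of order at most two. So there are polynomially many steps. It remains to decide an irreducible graph $G$.

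If $G$ has at most nine vertices, check all its minors. If it is larger and central, compute the maximum rank in the proof of Proposition~\ref{prop:central} by matroid intersection~\cite{Sch}. Then $G$ is realizable exactly when this rank is at most eight. Otherwise, by Theorem~\ref{thm:structure}, $G$ can be realizable only if it has an annular relabelling. We look for one by solving a linear system for each pair of faces, and scale the labels to integers. The only forbidden minors that an annular graph with no $K_{2,2,2}$ minor can have are annular labellings of $A_1$ and $A_2$. Hence it is realizable exactly when $\Gamma(G)$ has no cube or $V_8$ minor. All tests for unlabelled minors take polynomial time~\cite{RS}.
\end{proof}

\section{Closing Remark}

Together with~\cite{OT}, Theorem~\ref{thm:main} gives forbidden minor characterizations for one-dimensional periodicity in every dimension in which one is known for finite graphs. We have not tried to remove the labellings of $K_5$, $K_{2,2,2}$, $A_1$ and $A_2$ that already contain smaller members of the list.

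The corresponding problem in $\R^3$ for lattices of rank two or three is not treated here. Lemma~\ref{lem:basic} applies to those settings unchanged, and the cube suggests that inequalities among the gains will again be needed.

\begin{thebibliography}{99}
\bibitem{Bar} A.~Barvinok. Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput. Geom.} 13 (1995), 189--202.
\bibitem{Belk} M.~Belk. Realizability of graphs in three dimensions. \emph{Discrete Comput. Geom.} 37 (2007), 139--162.
\bibitem{BC} M.~Belk and R.~Connelly. Realizability of graphs. \emph{Discrete Comput. Geom.} 37 (2007), 125--137.
\bibitem{DSTT} S.~Dewar, B.~Schulze, S.~Tanigawa and L.~Theran. Uniquely realizable crystalline structures. arXiv:2510.19529.
\bibitem{vdH} H.~van der Holst. Two tree-width-like graph invariants. \emph{Combinatorica} 23 (2003), 633--651.
\bibitem{KM} M.~Kapovich and J.~Millson. On the moduli space of a spherical polygonal linkage. \emph{Canad. Math. Bull.} 42 (1999), 307--320.
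\bibitem{LV} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded rank positive semidefinite matrix completions. \emph{Math. Program.} 145 (2014), 291--325. arXiv:1204.0734.
\bibitem{MR} J.~Maharry and N.~Robertson. The structure of graphs not topologically containing the Wagner graph. \emph{J. Combin. Theory Ser. B} 121 (2016), 398--420.
\bibitem{OT} R.~Oba and S.~Tanigawa. Realizable dimension of periodic frameworks. arXiv:2306.02743.
\bibitem{OT2} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de Verdi\`ere number $\nu$. arXiv:2212.04556.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Chapter~41. Springer, 2003.
\bibitem{SY} A.~M.-C.~So and Y.~Ye. A semidefinite programming approach to tensegrity theory and realizability of graphs. \emph{Proc. SODA} (2006), 766--775.
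\end{thebibliography}

\end{document}
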